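\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
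\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}
\title[Optimal pseudomodes for complex magnetic fields]{Optimal pseudomodes for the Laplacian with complex magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semiclassical Laplacian in the plane with a complex magnetic potential $\A$ and field $\B$. For analytic fields, Krej\v{c}i\v{r}\'{i}k, Nguyen Duc and Raymond found pseudomodes with error $\exp(-c/h^{1/7})$ and asked whether this is optimal. We obtain the error $\exp(-c/h)$, at every Landau level, and show that no better order is possible in a bounded region. The same accuracy holds on an $h$-independent disc of quasi-eigenvalues under the weaker condition that $\dv\Im\A+|\Re\B|>0$ at a point of the support of $\Im\A$. If $\dv\Im\A>0$ at some point, it holds without any analyticity. Lower bounds show that both sign conditions are sharp.
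\end{abstract}
\maketitle

\section{Introduction}

Non-self-adjoint operators may have very accurate approximate eigenfunctions far from their spectrum. Davies \cite{Davies} exhibited such pseudomodes for Schr\"odinger operators with complex electric potentials, and Zworski \cite{Z01} related them to H\"ormander's bracket condition. Under that condition, the error is $\OO(h^\infty)$ for smooth symbols and $\OO(e^{-c/h})$ for analytic ones, see Dencker, Sj\"ostrand and Zworski \cite{DSZ}.

The corresponding theory for complex magnetic fields was started by Krej\v{c}i\v{r}\'{i}k, Nguyen Duc and Raymond in \cite{KNR}, and they treated constant fields in \cite{KNR2}. The pseudomodes of \cite{KNR} sit at points where the bracket vanishes, and the error obtained there is only a stretched exponential. The present paper determines the true order of the error and the hypotheses that it requires.

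\subsection{The problem}
Let $\A\in C^\infty(\R^2,\C^2)$ and $h>0$. We write
\[
\LL_{h,\A}:=(-ih\nabla-\A)^2\,,\qquad \B:=\curl\A=\partial_1A_2-\partial_2A_1\,,\qquad Y:=\Im\A\,.
\]
Under a form-boundedness assumption on $Y$, this expression is realised in \cite{KNR} as an m-sectorial operator whose domain contains $C_c^\infty(\R^2)$. Our statements involve only functions in $C_c^\infty(\R^2)$. They therefore apply to that operator, but need no assumption at infinity.

Let $\partial_z=\frac12(\partial_1-i\partial_2)$ and $\partial_{\bar z}=\frac12(\partial_1+i\partial_2)$. Following \cite{KNR}, denote by $\Gamma$ the set of points $x$ such that
\[
Y(x)=0\,,\qquad \B(x)\neq0\,,\qquad \partial_{\bar z}\B(x)\neq0\,,
\]
and such that the quadratic form
\begin{equation}\label{eq.Q}
Q_x(v):=\frac14\Re\left[\B(x)\left(|v|^2+\frac{\partial_z\B}{\partial_{\bar z}\B}(x)\,(v_1+iv_2)^2\right)\right]+\frac12\,v\cdot Y'(x)v
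\end{equation}
is positive definite on $\R^2$. Here $Y'$ is the Jacobian matrix of $Y$. The main theorem of \cite{KNR} states that, if $x^0\in\Gamma$ and $\B$ is real-analytic at $x^0$, then for small $h$ there is a non-zero $u_h\in C_c^\infty(\R^2)$ with
\begin{equation}\label{eq.KNR}
\|(\LL_{h,\A}-h\B(x^0))u_h\|\leq\exp\left(-c/h^{1/7}\right)\|u_h\|\,.
\end{equation}
Its authors ask whether the power $1/7$ is optimal. We set ourselves three tasks:
\begin{enumerate}
\item[(I)] to replace $h^{1/7}$ by $h$, keeping the pseudomode concentrated at $x^0$;
\item[(II)] to relax the hypotheses, including analyticity, and to enlarge the set of quasi-eigenvalues;
\item[(III)] to show that the resulting rate and conditions are sharp.
\end{enumerate}

\begin{remark}\label{rem.sign}
In \cite{KNR} the form is written as $Q_1v_1^2-2Q_2v_1v_2+Q_3v_2^2$. In the arXiv version, the term $\partial_1Y_2+\partial_2Y_1$ enters $Q_2$ with the sign opposite to the one given by \eqref{eq.Q}. We use the sign that results from the expansion \eqref{eq.RePhase} of the phase. The inclusion \eqref{eq.inclusion} below holds with either sign.
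\end{remark}

\subsection{Main results}
\subsubsection{Pseudomodes at the Landau levels}
Our first theorem accomplishes task~(I). The case $n=0$ answers the question raised in \cite{KNR}.

\begin{theorem}\label{thm.Landau}
Suppose that $\B$ is real-analytic at $x^0\in\Gamma$, and let $n\geq0$ be an integer. There are $c,C,h_0>0$ and non-zero functions $u_h\in C_c^\infty(\R^2)$, supported in a fixed disc, such that for $h\in(0,h_0)$
\[
\left\|\left(\LL_{h,\A}-(2n+1)h\B(x^0)\right)u_h\right\|\leq e^{-c/h}\|u_h\|
\]
and $|u_h(x)|\leq Ch^{-(n+1)/2}e^{-c|x-x^0|^2/h}\|u_h\|$ for all $x\in\R^2$.
\end{theorem}

We use the gauge and the phase of \cite{KNR}, which go back to Bonthonneau and Raymond \cite{BR}. The gain comes from the transport equations. We solve them with a loss of one derivative at each step, so that the $j$-th amplitude is bounded by $m^{j+1}j^j$ in place of $m^{j+1}j^{7j}$.

\subsubsection{A disc of quasi-eigenvalues and non-analytic fields}
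For task~(II), we introduce
\[
\beta_\pm:=\dv Y\pm\Re\B\,,\qquad \beta:=\max(\beta_+,\beta_-)=\dv Y+|\Re\B|\,,
\]
and
\[
\Sigma:=\{x\in\supp Y:\ \beta(x)>0\}\,.
\]

\begin{theorem}\label{thm.main}
Let $x^0\in\R^2$ satisfy at least one of the two hypotheses:
\begin{enumerate}
\item[\textup{\textbf{(A1)}}] $x^0\in\Sigma$ and $\B$ is real-analytic at $x^0$;
\item[\textup{\textbf{(A2)}}] $\dv Y(x^0)>0$.
\end{enumerate}
For every open neighbourhood $U$ of $x^0$ there are $c,\rho,h_0>0$ such that, for all $h\in(0,h_0)$ and all $\lambda\in\C$ with $|\lambda|\leq\rho$, some non-zero $u\in C_c^\infty(U)$ satisfies
\begin{equation}\label{eq.main}
\|(\LL_{h,\A}-\lambda)u\|\leq e^{-c/h}\|u\|\,.
\end{equation}
\end{theorem}

This theorem also improves \eqref{eq.KNR}, because
\begin{equation}\label{eq.inclusion}
\Gamma\subset\Sigma\,.
\end{equation}
Indeed, the trace of $Q_x$ is $\frac12\beta_+(x)$, so $\beta>0$ on $\Gamma$. If $Y$ vanished near some $x\in\Gamma$, then $\B$ would be real near $x$, the quotient in \eqref{eq.Q} would have modulus one, and $Q_x$ would vanish on a line.

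Let us compare Theorem~\ref{thm.main} with earlier work. The symbol $p=(\xi-\A)\cdot(\xi-\A)$ vanishes at $\xi=\Re\A\pm Y^\perp$, where $Y^\perp=(-Y_2,Y_1)$, and there
\[
\{\Re p,\Im p\}=-4|Y|^2\beta_\pm\,,
\]
see \eqref{eq.bracket}. The bracket vanishes over $\Gamma$, as noted in \cite{KNR}, but it is negative over points arbitrarily close to any point of $\Sigma$. Once this is observed, case \textbf{(A1)} is an adaptation of the construction in \cite{DSZ} to a potential that need not be analytic.

Case \textbf{(A2)} is of a different nature, since for smooth coefficients \cite{Z01,DSZ} give only $\OO(h^\infty)$. We prove it by counting dimensions: locally, the operator has more approximate null vectors than its adjoint, and the excess yields exact local solutions. For ordinary differential operators, Trefethen \cite{Trefethen} obtained exponentially accurate pseudomodes without analyticity from a winding number condition, following his work with Chapman on matrices \cite{TC}. Our argument can be seen as a two-dimensional counterpart, with spaces of dimension of order $1/h$. Exponentially small singular values of the first-order operator $\bar\partial$ with a smooth weight are counted in \cite{SV,HSV}.

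\begin{example}[Oscillating fields]
The potential $\A=(-x_2\sin x_1+i\cos x_2,\ i\cos x_2)$ is considered in \cite{KNR}. Its set $\Gamma$ lies in the lines $\cos x_2=0$, whereas $\Sigma=\{|\sin x_1|>\sin x_2\}$ fills three quarters of each period cell. Moreover, \textbf{(A2)} holds where $\sin x_2<0$. Hence \eqref{eq.main} survives every smooth perturbation of $\A$ that is small in $C^1$.
\end{example}

\begin{example}[Square-integrable imaginary parts]
If $Y\in L^2(\R^2,\R^2)$ is not divergence-free, then \textbf{(A2)} holds somewhere, whatever $\Re\A$ is. Indeed, let $0\leq\chi\in C_c^\infty(\R^2)$ equal $1$ on the unit disc. Then $|\int\chi(x/R)\dv Y\,\dd x|\leq\|\nabla\chi\|\,\|Y\|_{L^2(|x|>R)}\to0$ as $R\to\infty$. Thus $\dv Y\leq0$ everywhere would force $\dv Y=0$.
\end{example}

\subsubsection{Optimality}
The last theorem deals with task~(III).

\begin{theorem}\label{thm.sharp}
The following statements hold.
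\begin{enumerate}[label=\textup{\textbf{(\roman*)}}]
\item For every bounded open set $U$ and every $\rho>0$ there is $C>0$ such that, for small $h$,
\[
\|(\LL_{h,\A}-\lambda)u\|\geq e^{-C/h}\|u\|\,,\qquad u\in C_c^\infty(U)\,,\quad|\lambda|\leq\rho\,.
\]
\item Suppose that $\beta(x^0)<0$, or that $Y(x^0)\neq0$ and $\beta\leq0$ near $x^0$. Then $x^0$ has a neighbourhood $U$ such that, for every $\rho>0$, some $c>0$ and all small $h$,
\[
\|(\LL_{h,\A}-\lambda)u\|\geq ch\|u\|\,,\qquad u\in C_c^\infty(U)\,,\quad|\lambda|\leq\rho h\,.
\]
\item Suppose that $Y(x^0)\neq0$ and $\dv Y(x^0)<0$. Then $x^0$ has a neighbourhood $U$ with the following property. For every positive function $\eta(h)=\OO(h^\infty)$ there are $\A'\in C_c^\infty(\R^2,\C^2)$, arbitrarily small in $C^\infty$, and a sequence $h_k\to0$ such that
\[
\|(\LL_{h_k,\A+\A'}-\lambda)u\|\geq\eta(h_k)\|u\|\,,\qquad u\in C_c^\infty(U)\,,\quad|\lambda|\leq kh_k\,.
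\]
\end{enumerate}
\end{theorem}

By \textbf{(i)}, the power of $h$ in Theorems~\ref{thm.Landau} and~\ref{thm.main} is the best possible for pseudomodes supported in a fixed bounded set. On a small disc where $Y\neq0$, and for $\lambda=\OO(h)$, we obtain three regimes.
\begin{itemize}
\item If $\dv Y>0$, the accuracy $e^{-c/h}$ is reached for every smooth potential.
\item If $-|\Re\B|<\dv Y<0$, it is reached when $\B$ is analytic, but is destroyed by arbitrarily small smooth perturbations.
\item If $\dv Y\leq-|\Re\B|$, even the accuracy $o(h)$ is impossible.
\end{itemize}
We do not decide whether analyticity is needed in the borderline case $\dv Y=0$.

\subsection{Structure of the paper}
Section~\ref{sec.prelim} collects some identities. Section~\ref{sec.WKB} treats analytic fields and contains the proofs of Theorem~\ref{thm.Landau} and of case \textbf{(A1)}. Case \textbf{(A2)} is proved in Section~\ref{sec.smooth}, in a form that also covers quasi-eigenvalues far from zero. Theorem~\ref{thm.sharp} is proved in Section~\ref{sec.lower}.

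\section{Factorisation and weights}\label{sec.prelim}

We write $D=-i\nabla$, and $D(x,r)$ is the open disc of centre $x$ and radius $r$. The dot product on $\C^2$ is bilinear, and a star on a differential operator denotes its formal adjoint. The letters $c,C$ stand for positive constants independent of $h$.

Set $Z_\pm:=(hD_1-A_1)\pm i(hD_2-A_2)$. Since $[hD_1-A_1,hD_2-A_2]=ih\B$, we have
\begin{equation}\label{eq.factor}
\LL_{h,\A}=Z_-Z_++h\B=Z_+Z_--h\B\,,\qquad Z_\pm^*=Z_\mp+2i(Y_1\mp iY_2)\,.
\end{equation}
It follows that $[Z_\pm,Z_\pm^*]=\pm2h\B+2h(\dv Y\mp i\Im\B)=2h\beta_\pm$. Therefore
\begin{equation}\label{eq.comm}
\|Z_\pm^*u\|^2=\|Z_\pm u\|^2+2h\int\beta_\pm|u|^2\,\dd x\,,\qquad u\in C_c^\infty(\R^2)\,.
\end{equation}
For a smooth real function $\psi$,
\begin{equation}\label{eq.weight}
e^{\psi/h}\LL_{h,\A}\,e^{-\psi/h}=\LL_{h,\A-i\nabla\psi}\,,
\end{equation}
and similarly for $Z_\pm$. This conjugation preserves $\B$, replaces $Y$ by $Y-\nabla\psi$, and replaces $\beta_\pm$ by $\beta_\pm-\Delta\psi$. A reflection of the plane, applied to both $u$ and $\A$, changes the sign of $\B$ and preserves $\dv Y$. It thus exchanges $\beta_+$ and $\beta_-$.

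Finally, $\Re\langle\LL_{h,\A}u,u\rangle=\|(hD-\Re\A)u\|^2-\|Yu\|^2$ gives
\begin{equation}\label{eq.elliptic}
\|h\nabla u\|\leq C\left(\|(\LL_{h,\A}-\lambda)u\|+\|u\|\right)
\end{equation}
for compactly supported $u\in H^2(\R^2)$. Here $C$ depends only on bounds for $|\lambda|$ and for $|\A|$ on $\supp u$.

\section{WKB construction for analytic fields}\label{sec.WKB}

In this section $\B$ is real-analytic at the base point, which we place at the origin.

\begin{notation}
A real-analytic function near $0\in\R^2$ is identified with the holomorphic function of $(z,w)$ near $0\in\C^2$ that restricts to it for $z=x_1+ix_2$, $w=\bar z$. Subscripts $z,w$ denote derivatives. We put $\B_0:=\B(0)$ and $0^0:=1$.
\end{notation}

\subsection{The gauge and the conjugated operator}
As in \cite{KNR}, let
\[
\varphi(z,w):=\frac14\int_0^z\!\!\int_0^w\B\,,\qquad\mathcal M:=(-\partial_2\varphi,\partial_1\varphi)=\frac{\B_0}{2}x^\perp+\OO(|x|^2)\,.
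\]
Then $\curl\mathcal M=\Delta\varphi=\B$. Hence $\mathcal M=\A+\nabla\theta$ near $0$, with the smooth function $\theta(x)=\int_0^1(\mathcal M-\A)(sx)\cdot x\,\dd s$. In particular,
\begin{equation}\label{eq.RePhase}
\Re(\varphi+i\theta)=Y(0)\cdot x+\frac14\Re\B_0\,|x|^2+\frac12\,x\cdot Y'(0)x+\OO(|x|^3)\,.
\end{equation}
By \eqref{eq.factor},
\[
e^{i\theta/h}\LL_{h,\A}\,e^{-i\theta/h}=\LL_{h,\mathcal M}=-4(h\partial_z-\varphi_z)(h\partial_w+\varphi_w)+h\B\,.
\]
Given a holomorphic function $g(z,w)$ and $\mu\in\C$, put
\[
P:=\varphi+g+i\theta\,,\qquad G:=2\varphi_z+g_z\,,\qquad\mathcal T:=4G\partial_w+4g_w\partial_z+4g_{zw}+\B-\mu\,.
\]
Then
\begin{equation}\label{eq.conj}
e^{P/h}(\LL_{h,\A}-h\mu)e^{-P/h}=-4Gg_w+h\mathcal T-4h^2\partial_z\partial_w\,.
\end{equation}
For the quasi-eigenvalue $\lambda+h\mu$, the eikonal and transport equations are thus
\begin{equation}\label{eq.system}
-4Gg_w=\lambda\,,\qquad\mathcal Ta_0=0\,,\qquad\mathcal Ta_{j+1}=4\partial_z\partial_wa_j\quad(j\geq0)\,.
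\end{equation}

\begin{lemma}\label{lem.sum}
Suppose that \eqref{eq.system} holds on a neighbourhood $\mathcal W$ of $0\in\C^2$, with holomorphic $a_j$ satisfying
\begin{equation}\label{eq.symbol}
|a_j|\leq m^{j+1}j^j\quad\text{on }\mathcal W\,.
\end{equation}
Let $\chi\in C_c^\infty(\mathcal W\cap\R^2)$ equal $1$ near $0$, and suppose that $\Re P\geq c_1|x|^2-\delta$ on $\supp\chi$, with $c_1>0$ and $\delta\geq0$. Define
\[
N:=\lfloor(emh)^{-1}\rfloor\,,\qquad a^h:=\sum_{j=0}^Nh^ja_j\,,\qquad u_h:=\chi e^{-P/h}a^h\,.
\]
Then $a^h=a_0+\OO(h)$ on $\mathcal W$, and
\[
\|(\LL_{h,\A}-\lambda-h\mu)u_h\|\leq Ce^{(\delta-c)/h}\,.
\]
The constants depend only on $\A,m,\mathcal W,\chi,c_1$ and a bound for $\nabla P$.
\end{lemma}

\begin{proof}
For $1\leq j\leq N$ we have $mhj\leq e^{-1}$, so $h^j|a_j|\leq hm^2je^{1-j}$. This gives the first claim. By \eqref{eq.conj} and \eqref{eq.system},
\[
(\LL_{h,\A}-\lambda-h\mu)u_h=-4\chi e^{-P/h}h^{N+2}\partial_z\partial_wa_N+[\LL_{h,\A},\chi]\left(e^{-P/h}a^h\right)\,.
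\]
For the first term we use $h^N|a_N|\leq me^{-N}$ and the Cauchy inequalities. The second term is supported in $\supp\nabla\chi$, where $\Re P\geq c-\delta$ and where $a^h$ and $\nabla a^h$ are bounded.
\end{proof}

\subsection{Proof of Theorem \ref{thm.Landau}}
Let $0\in\Gamma$. We take $\lambda=0$ and $\mu=(2n+1)\B_0$.

\subsubsection{The phase}
Since $\B_w(0)\neq0$, there is a holomorphic function $\omega$ with $\omega(0)=0$ and $\B(z,\omega(z))=\B_0$. It satisfies $\omega'(0)=-\B_z(0)/\B_w(0)$. We choose
\[
g=g(z):=-2\int_0^z\varphi_z(\zeta,\omega(\zeta))\,\dd\zeta=\frac{\B_0}{4}\,\frac{\B_z(0)}{\B_w(0)}\,z^2+\OO(z^3)\,.
\]
The eikonal equation holds because $g_w=0$. From \eqref{eq.RePhase} we get $\Re P=Q_0(x)+\OO(|x|^3)$. Thus, near $0$,
\begin{equation}\label{eq.Gauss}
c_1|x|^2\leq\Re P\leq c_2|x|^2\,,\qquad c_1,c_2>0\,.
\end{equation}

\subsubsection{A normal form for the transport equations}
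Let
\[
t:=2G=\int_{\omega(z)}^w\B(z,w')\,\dd w'\,.
\]
Since $\B_0\neq0$, the pair $(z,t)$ is a system of holomorphic coordinates near $0$. In these coordinates $\partial_w$ becomes $\B\partial_t$, and $\partial_z$ becomes $\partial_z+\nu\partial_t$ for a holomorphic function $\nu$. As $\B=\B_0$ on $\{t=0\}$, the functions
\[
\gamma:=-\left(n+\tfrac12\right)\frac{\B-\B_0}{t\,\B}\,,\qquad J:=\exp\int_0^t\gamma(z,t')\,\dd t'
\]
are holomorphic. Moreover,
\begin{equation}\label{eq.gamma}
\gamma(0)=-\left(n+\tfrac12\right)\B_w(0)/\B_0^2\neq0\,.
\end{equation}
We have $\mathcal T=2\B(t\partial_t-n-t\gamma)$, and so $\mathcal T(Jb)=2\B J(t\partial_t-n)b$. With $a_j=Jb_j$, the transport equations read
\begin{equation}\label{eq.Euler}
(t\partial_t-n)b_0=0\,,\qquad(t\partial_t-n)b_{j+1}=\mathcal Rb_j\,,
\end{equation}
where
\begin{equation}\label{eq.R}
\mathcal Rb:=\frac{2}{\B J}(\partial_z+\nu\partial_t)\big(\B\,\partial_t(Jb)\big)=2\partial_z(\partial_tb+\gamma b)+\mathcal R_1b\,.
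\end{equation}
The operator $\mathcal R_1$ has holomorphic coefficients and order at most two, and it contains no derivative in $z$.

\subsubsection{Solving the transport equations}
For a holomorphic function $F$, write $F=\sum_{k\geq0}[F]_k(z)\,t^k$ and set
\[
\mathcal SF:=\sum_{k\neq n}\frac{[F]_k}{k-n}\,t^k\,,\qquad\text{so that}\qquad(t\partial_t-n)\mathcal SF=F-[F]_nt^n\,.
\]
By \eqref{eq.R}, the map $\alpha(z)\mapsto[\mathcal R(\alpha t^n)]_n$ is a first-order differential operator with leading coefficient $2\gamma(z,0)$. By \eqref{eq.gamma}, its kernel contains a holomorphic function $\alpha_0$ with $\alpha_0(0)=1$. Hence
\[
[\mathcal R(\alpha t^n)]_n=\frac1q\left(\frac{\alpha}{\alpha_0}\right)'\,,\qquad q(z):=\frac{1}{2\gamma(z,0)\alpha_0(z)}\,.
\]
Define
\[
\mathcal KF:=F-t^n\alpha_0(z)\int_0^zq\,[\mathcal RF]_n\,\dd\zeta\,.
\]
Then $[\mathcal R\mathcal KF]_n=0$ and $(t\partial_t-n)\mathcal KF=(t\partial_t-n)F$. The functions
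\[
b_0:=\alpha_0t^n\,,\qquad b_{j+1}:=\mathcal K\mathcal S\mathcal Rb_j
\]
satisfy $[\mathcal Rb_j]_n=0$ for every $j$, and therefore solve \eqref{eq.Euler}.

\subsubsection{Growth of the amplitudes}
For $F=\sum F_{lk}z^lt^k$ we use the submultiplicative norms $\|F\|_r:=\sum|F_{lk}|r^{l+k}$. Fix $r_0\in(0,1)$ such that $J$, $\gamma$, $\alpha_0$, $q$ and the coefficients of $\mathcal R$ are holomorphic for $|z|,|t|<2r_0$.

\begin{lemma}\label{lem.loss}
There is $C>0$ such that, whenever $r_0/2\leq r'<r\leq r_0$,
\[
\|\mathcal K\mathcal S\mathcal RF\|_{r'}\leq\frac{C}{r-r'}\|F\|_r\,.
\]
\end{lemma}

\begin{proof}
The inequality $k(r')^{k-1}(r-r')\leq r^k$ gives $\|\partial F\|_{r'}\leq(r-r')^{-1}\|F\|_r$ for $\partial=\partial_z,\partial_t$. Since $\mathcal R$ does not contain $\partial_z^2$, we can write $\mathcal R=\partial_t\mathcal R'+\mathcal R''$ with first-order operators $\mathcal R',\mathcal R''$. Both $\mathcal S$ and $\mathcal S\partial_t$ are bounded for $\|\cdot\|_{r'}$, uniformly in $r'$, because $(k+1)/|k-n|\leq n+2$ for $k\neq n$. Hence $\|\mathcal S\mathcal RF\|_{r'}\leq C(r-r')^{-1}\|F\|_r$.

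It remains to show that $\mathcal K$ is uniformly bounded for $\|\cdot\|_{r'}$. By \eqref{eq.R}, $[\mathcal RF]_n=F_1'+F_0$, where $F_0$ and $F_1$ are linear combinations of $[F]_0,\dots,[F]_{n+2}$ with fixed holomorphic coefficients. As $\|[F]_k\|_{r'}\leq(2/r_0)^k\|F\|_{r'}$, we have $\|F_0\|_{r'}+\|F_1\|_{r'}\leq C\|F\|_{r'}$. An integration by parts removes the derivative:
\[
\int_0^zq\,[\mathcal RF]_n\,\dd\zeta=qF_1-(qF_1)(0)+\int_0^z(qF_0-q'F_1)\,\dd\zeta\,.
\]
Integration from $0$ is bounded for $\|\cdot\|_{r'}$, and the claim follows.
\end{proof}

We apply the lemma $j$ times, decreasing the radius by $r_0/(2j)$ each time. This gives
\[
\|b_j\|_{r_0/2}\leq(2Cj/r_0)^j\|b_0\|_{r_0}\,,
\]
so \eqref{eq.symbol} holds on a fixed neighbourhood of $0$.

\subsubsection{Conclusion}
By \eqref{eq.Gauss}, Lemma~\ref{lem.sum} applies with $\delta=0$. It gives
\[
\|(\LL_{h,\A}-h\mu)u_h\|\leq Ce^{-c/h}\,,\qquad|u_h(x)|\leq Ce^{-c_1|x|^2/h}\,.
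\]
The theorem will follow once we know that $\|u_h\|\geq ch^{(n+1)/2}$.

We have $a_0(0,w)=\B_0^nw^n+\OO(w^{n+1})$. By the Cauchy inequalities, the coefficient of $w^n$ in the Taylor series of $a^h$ is $\B_0^n+\OO(h)$. Hence, for $y\in D(0,1)$, the function $h^{-n/2}a^h(\sqrt h\,y)$ differs by $\OO(\sqrt h)$ from a polynomial of degree at most $n$ in $y_1\pm iy_2$, in which $(y_1-iy_2)^n$ has coefficient $\B_0^n+\OO(h)$. All norms on the space of such polynomials are equivalent, so
\[
\int_{|x|<\sqrt h}|a^h|^2\,\dd x\geq ch^{n+1}
\]
for small $h$. On this disc $\chi=1$ and $|e^{-P/h}|\geq e^{-c_2}$. This proves Theorem~\ref{thm.Landau}.\qed

\subsection{Proof of Theorem \ref{thm.main} under (A1)}
The set $U$ contains a point at which $Y\neq0$, $\beta>0$ and $\B$ is analytic. After a translation and possibly a reflection, we may assume that $0\in U$, $Y(0)\neq0$ and $\beta_+(0)>0$. We take $\mu=0$.

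\subsubsection{The phase}
The real polynomial
\[
\frac14\beta_+(0)|x|^2-Y(0)\cdot x-\frac14\Re\B_0\,|x|^2-\frac12\,x\cdot Y'(0)x
\]
is harmonic. It is therefore the real part of a polynomial $f(z)$ with $f(0)=0$ and $|f'(0)|=|Y(0)|\neq0$. By the Cauchy--Kovalevskaya theorem, the problem
\[
g_w=-\frac{\lambda}{4(2\varphi_z+g_z)}\,,\qquad g|_{w=0}=f
\]
has a solution that is holomorphic in $(z,w,\lambda)$ near $0\in\C^3$, and $G\neq0$ there. For $\lambda=0$ the solution is $f$, so $g=f+\OO(\lambda)$. By \eqref{eq.RePhase}, on a fixed small disc contained in $U$,
\begin{equation}\label{eq.Gauss2}
c_1|x|^2-C_1|\lambda|\leq\Re P\leq c_2|x|^2+C_1|\lambda|\,.
\end{equation}

\subsubsection{The amplitudes}
Here the transport equations are non-degenerate, and \eqref{eq.symbol} is classical \cite[Thm.~9.3]{Sj}. We recall a proof, which shows the uniformity in $\lambda$.

The flow of $\partial_w+(g_w/G)\partial_z$ issued from $\{w=0\}$ provides coordinates $(\zeta,w)$, holomorphic in $\lambda$, in which this vector field is $\partial_w$. Let $a_0$ be the solution of $\mathcal Ta_0=0$ equal to $1$ on $\{w=0\}$. It has no zeros. With $a_j=a_0b_j$, the transport equations become $\partial_wb_{j+1}=\mathcal R_\lambda b_j$, where $\mathcal R_\lambda$ is a second-order operator whose coefficients are holomorphic in $(\zeta,w,\lambda)$. We take $b_0=1$ and $b_{j+1}=\int_0^w\mathcal R_\lambda b_j$.

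Let $d:=r-|\zeta|-|w|$ with $r\in(0,1)$ small, and work on $\{d>0\}$. If $|F|\leq d^{-k}$, the Cauchy inequality on discs of radius $d/(k+1)$ bounds the first derivatives of $F$ by $e(k+1)d^{-k-1}$. Thus $|b_j|\leq M_jd^{-j}$ implies
\[
|\mathcal R_\lambda b_j|\leq C(j+1)(j+2)M_jd^{-j-2}\qquad\text{and}\qquad|b_{j+1}|\leq C(j+2)M_jd^{-j-1}\,.
\]
Hence $|b_j|\leq C^j(j+1)!\,d^{-j}$. This gives \eqref{eq.symbol} on a fixed neighbourhood of $0$, uniformly for small $\lambda$.

\subsubsection{Conclusion}
We use Lemma~\ref{lem.sum} with $\delta=C_1|\lambda|$. Since $a_0(0)=1$, the upper bound in \eqref{eq.Gauss2} gives $\|u_h\|\geq c\sqrt h\,e^{-C_1|\lambda|/h}$. Therefore
\[
\|(\LL_{h,\A}-\lambda)u_h\|\leq Ch^{-1/2}e^{(2C_1|\lambda|-c)/h}\|u_h\|\,,
\]
which implies \eqref{eq.main} when $\rho$ is small.\qed

\section{Pseudomodes without analyticity}\label{sec.smooth}

From now on $\A$ is only smooth. Let $\mathcal U$ be the open set of all $(x,\lambda)\in\R^2\times\C$ such that
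\[
Y(x)\neq0\qquad\text{and}\qquad\Re\lambda>\frac{(\Im\lambda)^2}{4|Y(x)|^2}-|Y(x)|^2\,.
\]
On $\mathcal U$ we define
\[
s_\lambda:=-\frac{\Im\lambda}{2|Y|^2}\,,\qquad t_\lambda:=\left(1+\frac{\Re\lambda}{|Y|^2}-s_\lambda^2\right)^{1/2}>0\,.
\]
The aim of this section is the following result.

\begin{theorem}\label{thm.smooth}
Let $(x^0,\lambda_0)\in\mathcal U$ satisfy $\dv(t_{\lambda_0}Y)(x^0)>0$, and let $U$ be an open neighbourhood of $x^0$. There are $c,\rho,h_0>0$ such that, for $h\in(0,h_0)$ and $|\lambda-\lambda_0|\leq\rho$, some non-zero $u\in C_c^\infty(U)$ satisfies \eqref{eq.main}.
\end{theorem}

Under \textbf{(A2)}, every neighbourhood of $x^0$ contains a point where $Y\neq0$ and $\dv Y>0$. Since $t_0=1$, Theorem~\ref{thm.smooth} with $\lambda_0=0$ completes the proof of Theorem~\ref{thm.main}.

\subsection{The model operators}
We have $p=|\xi-\Re\A|^2-|Y|^2-2i(\xi-\Re\A)\cdot Y$. For $(x,\lambda)\in\mathcal U$, the equation $p(x,\xi)=\lambda$ therefore has exactly two real solutions,
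\[
\xi_\pm(x)=\Re\A+s_\lambda Y\pm t_\lambda Y^\perp\,.
\]
Put $\alpha_\pm:=\partial_\xi p(x,\xi_\pm)=2(\xi_\pm-\A)$ and
\begin{equation}\label{eq.betalambda}
\beta_\pm^\lambda:=\pm\curl\xi_\pm=\dv(t_\lambda Y)\pm\curl(\Re\A+s_\lambda Y)\,.
\end{equation}
Thus $\beta_\pm^0=\beta_\pm$. Both solutions are non-degenerate, since
\begin{equation}\label{eq.det}
\det(\Re\alpha_\pm,\Im\alpha_\pm)=\pm4t_\lambda|Y|^2\,.
\end{equation}
Differentiating $p(x,\xi_\pm(x))=\lambda$ gives $\partial_{x_k}p=-\alpha_\pm\cdot\partial_k\xi_\pm$. Hence, at $(x,\xi_\pm(x))$,
\begin{equation}\label{eq.bracket}
\{\Re p,\Im p\}=\Im(\overline{\alpha_\pm}\cdot\partial_xp)=-4t_\lambda|Y|^2\beta_\pm^\lambda\,.
\end{equation}
We write $T:=\LL_{h,\A}-\lambda$. Passing to $T^*=\LL_{h,\overline\A}-\overline\lambda$ replaces $\beta_\pm^\lambda$ by $-\beta_\mp^\lambda$.

In this subsection and the next, we fix an open disc $\Omega\subset\R^2$ and a compact set $\Lambda\subset\C$ such that
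\begin{equation}\label{eq.standing}
\overline\Omega\times\Lambda\subset\mathcal U\,,\qquad\beta_+^\lambda(x)\,\beta_-^\lambda(x)\neq0\quad\text{on }\overline\Omega\times\Lambda\,.
\end{equation}
All estimates are uniform for $\lambda\in\Lambda$ and for $y$ in a small fixed neighbourhood of $\overline\Omega$.

The linearisation of $p-\lambda$ at $(y,\xi_\pm(y))$ is the symbol of the operator
\[
M_{y,\pm}:=\alpha_\pm(y)\cdot K\,,\qquad K:=hD-\Xi(x)\,,\qquad\Xi(x):=\xi_\pm(y)+\xi_\pm'(y)(x-y)\,.
\]
Let $\Pi_{y,\pm}$ be the orthogonal projection onto its kernel in $L^2(\R^2)$. We denote the Hilbert--Schmidt norm by $\|\cdot\|_{\HS}$.

\begin{lemma}\label{lem.model}
For Schwartz functions $v$, for $F\in L^2\cap L^\infty$ and for $j,k\in\{1,2\}$,
\begin{gather}
\|(1-\Pi_{y,\pm})v\|\leq Ch^{-1/2}\|M_{y,\pm}v\|\,,\label{eq.gap}\\
\|F\Pi_{y,\pm}\|_{\HS}^2=\frac{\max(\beta_\pm^\lambda(y),0)}{2\pi h}\|F\|^2\,,\label{eq.density}\\
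\|FK_j\Pi_{y,\pm}\|_{\HS}\leq C\|F\|\,,\qquad\|FK_jK_k\Pi_{y,\pm}\|_{\HS}\leq Ch^{1/2}\|F\|\,.\label{eq.moments}
\end{gather}
\end{lemma}

\begin{proof}
We drop the indices $y,\pm$. The substitution $x=x_1'\Re\alpha+x_2'\Im\alpha$ turns $M$ into the operator $Z_+$ of the real affine potential $(\Re\alpha\cdot\Xi,\Im\alpha\cdot\Xi)$. By \eqref{eq.betalambda} and \eqref{eq.det}, its field is the constant $b=4t_\lambda|Y|^2\beta^\lambda$, evaluated at $y$. Thus $M^*M+hb$ is a Landau Hamiltonian. Its spectrum consists of the eigenvalues $(2l+1)h|b|$, $l\geq0$, and each eigenprojection has a smooth integral kernel equal to $|b|/(2\pi h)$ on the diagonal.

It follows that the non-zero spectrum of $M^*M$ lies in $[2h|b|,\infty)$, which gives \eqref{eq.gap}. The kernel of $M$ is trivial if $b<0$ and is the lowest Landau eigenspace if $b>0$. Since $\dd x=4t_\lambda|Y|^2\dd x'$, this gives \eqref{eq.density}. Finally, $K_1$ and $K_2$ are linear combinations of $M$ and $M^*$, and $[M,M^*]=2hb$. Hence $K_j\Pi$ and $K_jK_k\Pi$ have norms $\OO(h^{1/2})$ and $\OO(h)$, and their ranges lie in the sum of the first three Landau eigenspaces. This gives \eqref{eq.moments}.
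\end{proof}

We compare $T$ with these models on discs of radius $\ell:=h^{2/5}$.

\begin{lemma}\label{lem.local}
For small $h$ and every $v\in H^2(\R^2)$ supported in $D(y,\ell)$,
\[
\dist\left(v,\Ran\Pi_{y,+}+\Ran\Pi_{y,-}\right)\leq C\left(h^{-1/2}\|Tv\|+h^{1/10}\|v\|\right)\,.
\]
\end{lemma}

\begin{proof}
Let $q_0(\xi):=p(y,\xi)-\lambda$ and $q_k(\xi):=\partial_{x_k}p(y,\xi)$ for $k=1,2$. The functions $q_1,q_2$ are affine. Put
\[
T_y:=q_0(hD)+\sum_{k=1}^2q_k(hD)(x_k-y_k)\,.
\]
Taylor's formula for the coefficients of $T$, together with $h\leq\ell^2$, gives $\|(T-T_y)v\|\leq C\ell^2(\|v\|+\|h\nabla v\|)$. Using \eqref{eq.elliptic}, we deduce
\begin{equation}\label{eq.frozen}
\|T_yv\|\leq C(\|Tv\|+\ell^2\|v\|)\,,\qquad\|q_0(hD)v\|\leq C(\|Tv\|+\ell\|v\|)\,.
\end{equation}

Let $r:=h^{3/10}$, and let $\vartheta\in C_c^\infty(D(0,2),[0,1])$ equal $1$ on $D(0,1)$. Set
\[
\vartheta_\pm:=\vartheta\left(\frac{hD-\xi_\pm(y)}{r}\right)\,,\qquad v_0:=v-\vartheta_+v-\vartheta_-v\,.
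\]
By \eqref{eq.det} and the quadratic growth of $q_0$, we have $|q_0(\xi)|\geq c\min_\pm|\xi-\xi_\pm(y)|$. Hence
\begin{equation}\label{eq.v0}
\|v_0\|\leq Cr^{-1}\|q_0(hD)v\|\leq C\left(h^{-3/10}\|Tv\|+h^{1/10}\|v\|\right)\,.
\end{equation}
Expanding $q_0,q_1,q_2$ at $\xi_\pm(y)$, we find $\|\vartheta_\pm(T_y-M_{y,\pm})v\|\leq C(r^2+r\ell)\|v\|$. Moreover, $\|[M_{y,\pm},\vartheta_\pm]\|\leq Ch/r$. With \eqref{eq.frozen}, this yields
\[
\|M_{y,\pm}\vartheta_\pm v\|\leq C\left(\|Tv\|+h^{3/5}\|v\|\right)\,.
\]
We conclude by applying \eqref{eq.gap} to $\vartheta_\pm v$ and adding \eqref{eq.v0}.
\end{proof}

\subsection{Counting small singular values}
By ellipticity, the form $u\mapsto\|Tu\|^2$ on $H_0^2(\Omega)$ is closed. It defines a non-negative self-adjoint operator $H(T,\Omega)$ in $L^2(\Omega)$ with compact resolvent. Let $E(T,\Omega,\tau)\subset H_0^2(\Omega)$ be its spectral subspace for the interval $[0,\tau^2]$.

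The next statement is in the spirit of the magnetic Weyl laws of Demailly \cite{Demailly} and Colin de Verdi\`ere \cite{CdV}, which also rest on a local comparison with constant fields.

\begin{proposition}\label{prop.count}
Assume \eqref{eq.standing}. Let $\sigma\in\{+,-\}$, $b\geq0$ and $\frac12<\kappa<\frac35$. For small $h$, uniformly in $\lambda\in\Lambda$, the following holds.
\begin{enumerate}[label=\textup{\textbf{(\alph*)}}]
\item If $\beta_\sigma^\lambda>b$ on $\overline\Omega\times\Lambda$, then $\dim E(T,\Omega,h^\kappa)\geq b|\Omega|/(2\pi h)$.
\item If $\beta_\sigma^\lambda<b$ and $\beta_{-\sigma}^\lambda<0$ on $\overline\Omega\times\Lambda$, then $\dim E(T,\Omega,h^\kappa)\leq b|\Omega|/(2\pi h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $E=E(T,\Omega,h^\kappa)$ and $\Pi_y=\Pi_{y,\sigma}$. Take a real $\chi\in C_c^\infty(D(0,1))$ with $\|\chi\|=1$, and set $\chi_y(x):=\ell^{-1}\chi((x-y)/\ell)$. Then $\|\chi_y\|=1$ and $\int\chi_y(x)^2\,\dd y=1$. We shall use
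\begin{equation}\label{eq.IMS}
[T,\chi_y]=2(hD\chi_y)\cdot(hD-\A)-h^2\Delta\chi_y\,.
\end{equation}
The $L^2$ norms of $hD\chi_y$ and $h^2\Delta\chi_y$, with respect to either $x$ or $y$, are $\OO(h/\ell)=\OO(h^{3/5})$.

\textbf{(a)} Let $D(y,\ell)\subset\Omega$. On this disc, $2(\Xi-\A)=\alpha_\sigma(y)+\OO(\ell)$ and $p(x,\Xi(x))-\lambda=\OO(\ell^2)$. Expanding $T=(K+\Xi-\A)^2-\lambda$, we obtain there
\[
T=M_{y,\sigma}+K_1^2+K_2^2+\OO(\ell)\cdot K+\OO(\ell^2)\,,
\]
where the $\OO$ terms are multiplication operators. Since $M_{y,\sigma}\Pi_y=0$, Lemma~\ref{lem.model} and \eqref{eq.IMS} give
\[
\|T\chi_y\Pi_y\|_{\HS}\leq Ch^{-1/2}\left(h+\ell h^{1/2}+\ell^2+h^{3/5}\right)\leq Ch^{1/10}\,.
\]
Let $\mathsf P$ be the orthogonal projection of $L^2(\R^2)$ onto $E$. By the spectral theorem, $\|v\|^2\leq\|\mathsf Pv\|^2+h^{-2\kappa}\|Tv\|^2$ for $v\in H_0^2(\Omega)$. We apply this to $v=\chi_ye_k$, where $(e_k)$ is an orthonormal basis of $\Ran\Pi_y$, and sum over $k$. By \eqref{eq.density},
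\[
\frac{\beta_\sigma^\lambda(y)}{2\pi h}\leq\|\mathsf P\chi_y\|_{\HS}^2+Ch^{1/5-2\kappa}\,.
\]
The last term is $o(1/h)$. Moreover, $\int_{\R^2}\|\mathsf P\chi_y\|_{\HS}^2\,\dd y=\int_{\R^2}\|\chi_y\mathsf P\|_{\HS}^2\,\dd y=\dim E$. Integrating over the admissible $y$, we get $2\pi h\dim E\geq\int_\Omega\beta_\sigma^\lambda\,\dd y-o(1)$. This proves \textbf{(a)}.

\textbf{(b)} Let $u\in E$ with $\|u\|=1$. By \eqref{eq.IMS} and \eqref{eq.elliptic},
\[
\int\|T\chi_yu\|^2\,\dd y\leq C(h^{2\kappa}+h^{6/5})=o(h)\,.
\]
Only $y\in\Omega_\ell:=\Omega+D(0,\ell)$ contribute, and $\Pi_{y,-\sigma}=0$ for these $y$. Lemma~\ref{lem.local} thus gives $\int_{\Omega_\ell}\|(1-\Pi_y)\chi_yu\|^2\,\dd y=o(1)$, uniformly in $u$. In other words,
\[
1-o(1)\leq\int_{\Omega_\ell}\|\Pi_y\chi_yu\|^2\,\dd y\,.
\]
Summing over an orthonormal basis of $E$ and using \eqref{eq.density}, we find
\[
(1-o(1))\dim E\leq\int_{\Omega_\ell}\|\Pi_y\chi_y\|_{\HS}^2\,\dd y=\frac1{2\pi h}\int_{\Omega_\ell}\max(\beta_\sigma^\lambda,0)\,\dd y\,.
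\]
If $b=0$, the right-hand side vanishes. If $b>0$, the integrand is bounded by a constant smaller than $b$. This proves \textbf{(b)}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.smooth}}
We may assume that $x^0=0$.

\subsubsection{The weight}
Let $\psi:=\varepsilon|x|^2$. In this proof,
\[
T:=e^{\psi/h}(\LL_{h,\A}-\lambda)e^{-\psi/h}\,,
\]
and $\beta_\pm^\lambda$ refer to the potential $\A-2i\varepsilon x$ of this operator, see \eqref{eq.weight}. At $x=0$, the weight does not change $Y$, $t_\lambda$, $\xi_\pm$ or $\alpha_\pm$, and it adds $2i\varepsilon\alpha_\pm$ to $\partial_xp$. By \eqref{eq.bracket}, the numbers $\beta_\pm^{\lambda_0}(0)$ are strictly decreasing affine functions of $\varepsilon$. By hypothesis and \eqref{eq.betalambda}, their sum is positive at $\varepsilon=0$. We fix $\varepsilon>0$ such that both are non-zero and their sum is still positive.

Let $\beta_\sigma^{\lambda_0}(0)$ be the larger of the two. By continuity, there are numbers $0<b_2<b_1$, a disc $\Omega=D(0,R)\subset U$ and a disc $\Lambda=\{|\lambda-\lambda_0|\leq\rho\}$ such that \eqref{eq.standing} holds and
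\[
-\beta_{-\sigma}^\lambda<b_2<b_1<\beta_\sigma^\lambda\qquad\text{on }\overline\Omega\times\Lambda\,.
\]
Choose $\Omega'=D(0,R')$ with $R'<R$ and $b_1|\Omega'|>b_2|\Omega|$.

\subsubsection{An exact local solution}
Note that $\frac12<\frac59<\frac47<\frac35$, and set
\[
E:=E(T,\Omega',h^{4/7})\,,\qquad E_*:=E(T^*,\Omega,h^{5/9})\,.
\]
We apply Proposition~\ref{prop.count}\textbf{(a)} to $T$ and Proposition~\ref{prop.count}\textbf{(b)} to $T^*$. For small $h$,
\[
\dim E\geq\frac{b_1|\Omega'|}{2\pi h}>\frac{b_2|\Omega|}{2\pi h}\geq\dim E_*\,.
\]
Hence there is $v_1\in E$, extended by zero to $\Omega$, with $\|v_1\|=1$ and $Tv_1\perp E_*$.

On $E_*^\perp$, the operator $H(T^*,\Omega)$ is bounded below by $h^{10/9}$. Let $\phi\in E_*^\perp$ solve $H(T^*,\Omega)\phi=Tv_1$, and put $v_2:=T^*\phi$. Then $Tv_2=Tv_1$ in $\mathcal D'(\Omega)$, and
\[
\|v_2\|^2=\langle Tv_1,\phi\rangle\leq h^{-10/9}\|Tv_1\|^2\leq h^{8/7-10/9}\,.
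\]
For small $h$ this is at most $\frac14$. The function $v:=v_1-v_2$ therefore satisfies
\begin{equation}\label{eq.exact}
Tv=0\ \text{ in }\Omega\,,\qquad\|v\|_{L^2(\Omega)}\leq\tfrac32\,,\qquad\|v\|_{L^2(\Omega')}\geq\tfrac12\,.
\end{equation}
It is smooth in $\Omega$ by elliptic regularity.

\subsubsection{Truncation}
Let $R'<R''<R$, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ on $D(0,R'')$. Put $u:=\chi e^{-\psi/h}v$. Then $(\LL_{h,\A}-\lambda)u=e^{-\psi/h}[T,\chi]v$.

Take a real $\tilde\chi\in C_c^\infty(\Omega)$ equal to $1$ on $\supp\chi$. Pairing $Tv=0$ with $\tilde\chi^2v$ gives $\|\tilde\chi h\nabla v\|\leq C\|v\|_{L^2(\Omega)}$. Thus $[T,\chi]v$ is bounded in $L^2$, and it is supported in $\{|x|\geq R''\}$. By \eqref{eq.exact},
\[
\|(\LL_{h,\A}-\lambda)u\|\leq Ce^{-\varepsilon(R'')^2/h}\,,\qquad\|u\|\geq\tfrac12e^{-\varepsilon(R')^2/h}\,.
\]
This proves Theorem~\ref{thm.smooth}.\qed

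\section{Lower bounds}\label{sec.lower}

This section is devoted to the three parts of Theorem~\ref{thm.sharp}. The first two are Carleman estimates.

\subsection{The exponential rate}
Let $\Omega$ be a disc containing $U$, let $x^*\notin\overline\Omega$, and set $\psi:=\tau|x-x^*|^2$. The potential $\A-i\nabla\psi$ has imaginary part $Y-2\tau(x-x^*)$. For this potential and large $\tau$, the set $\overline\Omega\times\{|\lambda|\leq\rho\}$ lies in $\mathcal U$, and $s_\lambda=\OO(\tau^{-2})$ and $t_\lambda=1+\OO(\tau^{-2})$ in $C^1(\overline\Omega)$. Hence $\beta_\pm^\lambda=-4\tau+\OO(1)$, and we fix $\tau$ such that both are negative.

Proposition~\ref{prop.count}\textbf{(b)} with $b=0$ and $\kappa=\frac59$ now gives, for small $h$,
\[
\|e^{\psi/h}(\LL_{h,\A}-\lambda)u\|\geq h^{5/9}\|e^{\psi/h}u\|\,,\qquad u\in C_c^\infty(\Omega)\,.
\]
As $\psi$ is bounded on $\Omega$, Theorem~\ref{thm.sharp}\textbf{(i)} follows.\qed

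\subsection{The sign condition}

\begin{lemma}\label{lem.Carleman}
If $\beta_\pm\leq-\delta<0$ on a bounded open set $U$, then for $u\in C_c^\infty(U)$
\[
\|(\LL_{h,\A}-\lambda)u\|\geq\left(\sqrt{h\delta/2}\,\inf_U\left(|Y|^2+h|\beta_+|\right)^{1/2}-|\lambda|-h\sup_U|\B|\right)\|u\|\,.
\]
\end{lemma}

\begin{proof}
Let $S:=\|Z_+u\|+\|Z_-u\|$. Applying \eqref{eq.comm} to $Z_\mp u$ and using \eqref{eq.factor}, we get
\[
\sqrt{2h\delta}\,S\leq\|Z_-Z_+u\|+\|Z_+Z_-u\|\leq2\|(\LL_{h,\A}-\lambda)u\|+2\Big(|\lambda|+h\sup_U|\B|\Big)\|u\|\,.
\]
By \eqref{eq.comm}, $S^2\geq2h\int|\beta_+||u|^2\,\dd x$ and $\|Z_+^*u\|\leq\|Z_+u\|$. The latter gives $2\|Yu\|=\|(Z_+^*-Z_-)u\|\leq S$. Hence $S^2\geq\int(|Y|^2+h|\beta_+|)|u|^2\,\dd x$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}\textup{\textbf{(ii)}}]
By \eqref{eq.weight}, it suffices to prove the estimate for $\A-i\nabla\psi$, where $\psi$ may depend on $h$ but $\psi/h$ is bounded on $U$ uniformly in $h$.

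Suppose first that $Y\neq0$ and $\beta\leq0$ on the closure of a disc $U$ centred at $x^0$. Take $\psi=hR|x|^2$. Lemma~\ref{lem.Carleman} applies with $\delta=4hR$. For $|\lambda|\leq\rho h$, the constant in it is at least
\[
h\Big(\sqrt{2R}\,\inf_U|Y-2hRx|-\rho-\sup_U|\B|\Big)\,.
\]
This exceeds $h$ if $R$ is fixed large and $h$ is small.

Suppose now that $\beta(x^0)<0$. Then $\dv Y(x^0)<0$. So there are an index $j$, a number $\delta\in(0,1)$ and a disc $U$ centred at $x^0$ on which $\beta_\pm\leq-2\delta$ and $\partial_jY_j\leq-\delta$. Given $R\geq1$, choose an even function $g\in C^\infty(\R)$ such that $g'$ has compact support and
\[
g'\geq0\ \text{ on }[0,\infty)\,,\qquad g''=R^2\ \text{ on }[-R,R]\,,\qquad g''\sup_U|\nabla Y_j|^2\geq-\delta/2\ \text{ on }\R\,.
\]
Take $\psi=hg(Y_j/\sqrt h)$. Then $\Delta\psi=g''(Y_j/\sqrt h)|\nabla Y_j|^2+\OO(\sqrt h)$, so $\beta_\pm-\Delta\psi\leq-\delta$ for small $h$. Where $|Y_j|\leq R\sqrt h$, we have $|\beta_+-\Delta\psi|\geq\delta^2R^2$. Elsewhere $|Y-\nabla\psi|\geq|Y_j-\partial_j\psi|\geq R\sqrt h$, because $Y_j\,\partial_j\psi\leq0$. The constant in Lemma~\ref{lem.Carleman} is therefore at least
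\[
h\Big(\delta^{3/2}R/\sqrt2-\rho-\sup_U|\B|\Big)\,,
\]
which exceeds $h$ for large $R$.
\end{proof}

\subsection{The role of analyticity}
We turn to Theorem~\ref{thm.sharp}\textbf{(iii)}. After a reflection we may assume that $\Re\B(x^0)\geq0$. There are then discs $U\Subset\Omega$ centred at $x^0$ such that
\begin{equation}\label{eq.open}
Y\neq0\,,\qquad\dv Y<0\,,\qquad\beta_-<0\qquad\text{on }\overline\Omega\,.
\end{equation}
We use a small perturbation that couples the approximate kernel of the operator to that of its adjoint. This mechanism is familiar from the study of random perturbations, see Hager \cite{Hager}. Here the perturbation is explicit, and the sign of $\dv Y$ is what allows its construction.

\begin{lemma}\label{lem.V}
Assume \eqref{eq.open}. There are $R>2$, $c>0$ and, for small $h$, functions $V=V_h\in C_c^\infty(\Omega)$ such that
\begin{equation}\label{eq.V}
\|V\|_{C^k}=\OO(h^{-k})\quad(k\geq0)\,,\qquad\|Z_-^*V-VZ_+\|_{L^2\to L^2}=\OO(h^\infty)\,,
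\end{equation}
and $|V|\geq c$ on $U\cap\mathcal D_h$, where $\mathcal D_h:=R\sqrt h\,\Z^2+D(0,\sqrt h)$.
\end{lemma}

\begin{proof}
By \eqref{eq.factor}, $Z_-^*V-VZ_+$ is the multiplication by $-2i\big(h\partial_{\bar z}V-(Y_1+iY_2)V\big)$. Let $\Phi$ be a smooth solution of $\partial_{\bar z}\Phi=-(Y_1+iY_2)$ near $\overline\Omega$. Then $\Delta\Re\Phi=-2\dv Y>0$ on $\overline\Omega$. By Taylor's formula, there are $\delta>0$ and polynomials $f_y(z)$ of degree at most two, with coefficients bounded for $y\in\overline\Omega$, such that
\[
c_1|x-y|^2\leq\Re(\Phi-f_y)\leq c_2|x-y|^2\qquad\text{for }|x-y|\leq\delta\,.
\]
We take $2\delta<\dist(U,\partial\Omega)$ and $\chi\in C_c^\infty(D(0,\delta),[0,1])$ equal to $1$ near $0$. Set
\[
V:=\sum_y\chi(\cdot-y)\,e^{-(\Phi-f_y)/h}\,,
\]
where $y$ runs over the points of $R\sqrt h\,\Z^2$ with $\dist(y,U)<\delta$.

The Gaussian decay of the terms gives the bounds in $C^k$. Each exponential is annihilated by $h\partial_{\bar z}-(Y_1+iY_2)$. Applying this operator to $V$ thus leaves $\OO(1/h)$ terms that contain $\partial_{\bar z}\chi$, and each of them is exponentially small. This proves \eqref{eq.V}. Finally, let $y$ be a lattice point such that $D(y,\sqrt h)$ meets $U$. On this disc, the term with index $y$ has modulus at least $e^{-c_2}$. The other terms contribute at most $\sum_{\nu\in\Z^2\setminus\{0\}}e^{-c_1(R|\nu|-1)^2}$, which is less than $e^{-c_2}/2$ for large $R$.
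\end{proof}

\begin{proposition}\label{prop.perturb}
Assume \eqref{eq.open}. Let $N\geq1$, $\rho>0$ and $\A_h:=\A-\frac12h^N(V,-iV)$. For small $h$,
\[
\|(\LL_{h,\A_h}-\lambda)u\|\geq h^{N+1}\|u\|\,,\qquad u\in C_c^\infty(U)\,,\quad|\lambda|\leq\rho h\,.
\]
\end{proposition}

\begin{proof}
The operators $Z_\pm$ and $T=\LL_{h,\A}-\lambda$ refer to $\A$. The perturbation adds $h^NV$ to $Z_+$ and leaves $Z_-$ unchanged. Averaging the two factorisations in \eqref{eq.factor}, we obtain
\begin{equation}\label{eq.perturbed}
\LL_{h,\A_h}-\lambda=T+\tfrac12h^N(Z_-V+VZ_-)\,.
\end{equation}
Suppose that $\|u\|=1$ and $\|(\LL_{h,\A_h}-\lambda)u\|<h^{N+1}$. We derive a contradiction for small $h$, with constants independent of $u$ and $\lambda$.

\emph{Step 1: an approximate null vector of $Z_-^*$.}
By \eqref{eq.elliptic}, \eqref{eq.V} and \eqref{eq.perturbed}, we have $\|h\nabla u\|=\OO(1)$ and $\|Tu\|=\OO(h)$. Hence $\|Z_\mp Z_\pm u\|=\OO(h)$. Since $\beta_-<0$, \eqref{eq.comm} gives
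\begin{equation}\label{eq.Zminus}
\|Z_-\phi\|\geq c\sqrt h\,\|\phi\|\,,\qquad\phi\in C_c^\infty(\Omega)\,.
\end{equation}
Therefore $\|Z_+u\|=\OO(\sqrt h)$, and $\|Z_+^*u\|=\OO(\sqrt h)$ by \eqref{eq.comm}. As $Y\neq0$, the function $v_0:=Z_-u=Z_+^*u-2i(Y_1-iY_2)u$ satisfies
\[
c\leq\|v_0\|\leq C\,,\qquad\|Z_+v_0\|=\OO(h)\,.
\]
By solving a Poisson equation on the torus, choose a smooth real $R\Z^2$-periodic function $g$ with $\Delta g\geq1+\sup_\Omega|\beta_+|$ outside $R\Z^2+D(0,1)$. Let $\psi:=hg(x/\sqrt h)$. The identity \eqref{eq.comm} for the potential $\A-i\nabla\psi$ gives
\[
\int(\Delta\psi-\beta_+)|e^{\psi/h}v_0|^2\,\dd x\leq\frac1{2h}\|e^{\psi/h}Z_+v_0\|^2=\OO(h)\,.
\]
Here $\psi/h$ and $\Delta\psi$ are bounded, and $\Delta\psi-\beta_+\geq1$ on $\Omega\setminus\mathcal D_h$. It follows that $\|v_0\|^2\leq C\|v_0\|_{L^2(\mathcal D_h)}^2+\OO(h)$. By Lemma~\ref{lem.V}, the function $v:=Vv_0$ satisfies
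\begin{equation}\label{eq.v}
c\leq\|v\|\leq C\,,\qquad\|Z_-^*v\|=\OO(h)\,.
\end{equation}

\emph{Step 2: correction to infinite order.}
We have $T^*=Z_+^*Z_-^*+hW$, where $W:=\overline\B-\overline\lambda/h$ is bounded on $\overline\Omega$ together with all its derivatives. By \eqref{eq.Zminus} and duality, there is an operator $\mathcal G$ on $L^2(\Omega)$ with $Z_-^*\mathcal G=1$ in $\mathcal D'(\Omega)$ and $\|\mathcal G\|=\OO(h^{-1/2})$.

We use the semiclassical elliptic parametrix \cite[App.~E.2]{DZ}: if the wavefront set of a compactly supported pseudodifferential operator $S_1$ lies in the elliptic set of $S_2$, then $S_1$ is a left multiple, and also a right multiple, of $S_2$ modulo $\OO(h^\infty)$. The principal symbols of $Z_\pm^*$ vanish only at $\xi=\Re\A\pm Y^\perp$ and are elliptic at fibre infinity.

Let $\chi\in C_c^\infty(\Omega)$ equal $1$ on $U$, and let
\[
\mathcal C:=\{(x,\Re\A(x)-Y^\perp(x)):\ x\in\supp\chi\}\,.
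\]
Since $Y\neq0$, the operator $Z_+^*$ is elliptic on the compact set $\mathcal C$. Hence there is a pseudodifferential operator $\mathcal E$, compactly supported in $\Omega$ and uniformly bounded on $L^2$, such that the wavefront set of $1-Z_+^*\mathcal E$ does not meet $\mathcal C$. Define $f\in L^2(\Omega)$ by a Neumann series,
\[
f:=(1+h\,\mathcal G\mathcal EW)^{-1}(v-\mathcal GZ_-^*v)\,.
\]
By \eqref{eq.v} and $Z_-^*\mathcal G=1$,
\begin{equation}\label{eq.f}
\|f-v\|=\OO(\sqrt h)\,,\qquad(Z_-^*+h\mathcal EW)f=0\ \text{ in }\Omega\,.
\end{equation}
In particular, $\|Z_-^*f\|_{L^2(\Omega)}=\OO(h)$ and $\chi T^*f=h\chi(1-Z_+^*\mathcal E)Wf$. The wavefront set of $\chi(1-Z_+^*\mathcal E)W$ lies in the elliptic set of $Z_-^*+h\mathcal EW$. By \eqref{eq.f}, we conclude that $\|T^*f\|_{L^2(U)}=\OO(h^\infty)$.

\emph{Step 3: the contradiction.}
From \eqref{eq.perturbed} and Step~2,
\begin{align*}
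\langle(\LL_{h,\A_h}-\lambda)u,f\rangle&=\langle u,T^*f\rangle+\tfrac12h^N\big(\langle Vu,Z_-^*f\rangle+\langle v,f\rangle\big)\\
&=\tfrac12h^N\big(\|v\|^2+\OO(\sqrt h)\big)\,.
\end{align*}
The left-hand side is $\OO(h^{N+1})$ by assumption. For small $h$ this contradicts \eqref{eq.v}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}\textup{\textbf{(iii)}}]
Consider the Fr\'echet space of smooth potentials $\A'$ supported in $\overline\Omega$. Let $\mathcal X$ be the subset on which $\A+\A'$ satisfies \eqref{eq.open}. It is open and contains $0$. For $k\geq1$, let $\mathcal X_k$ be the set of $\A'\in\mathcal X$ for which there is $h\in(0,1/k)$ with
\[
\inf\left\{\|(\LL_{h,\A+\A'}-\lambda)u\|:\ u\in C_c^\infty(U),\ \|u\|=1,\ |\lambda|\leq kh\right\}>\eta(h)\,.
\]
A change of $\A'$ that is small in $C^1$ changes $\LL_{h,\A+\A'}$ by a first-order operator with small coefficients. By \eqref{eq.elliptic}, $\mathcal X_k$ is therefore open.

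It is also dense in $\mathcal X$. Given $\A'\in\mathcal X$ and $N\geq1$, apply Proposition~\ref{prop.perturb} to $\A+\A'$ with $\rho=k$. The resulting perturbation is $\OO(h)$ in $C^{N-1}$, and $h^{N+1}>\eta(h)$ for small $h$.

By Baire's theorem, $\bigcap_k\mathcal X_k$ is dense in $\mathcal X$. Each of its elements has the required property.
\end{proof}

\end{document}
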